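\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\mathrm{pos}}

\title{Market Pricing for Gross Substitutes Valuations\\ with Almost Constant Spare Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
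A seller posts anonymous item prices and may revise them between customers, while an adversary who sees the prices decides who comes next and how ties are broken. Cohen-Addad, Eden, Feldman and Fiat conjectured that the seller can always reach optimal social welfare if the valuations are gross substitutes. We prove this for all gross substitutes markets up to an almost constant error in the supply: $O(\log^* R)$ spare copies of each item suffice, where $R$ is the largest number of items that a buyer wants. The bound does not depend on the number of buyers or items, and no genericity is assumed. Without spare copies, a market with at least $k$ copies of each item admits a dynamic pricing that guarantees a $1-O(\log^* R/k)$ fraction of the optimum. The proof follows a Gaussian perturbation of the prices in continuous time and splits the market whenever a set of items becomes tight. The exact conjecture remains open.
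\end{abstract}

\section{Introduction}\label{sec:intro}

Walrasian prices support an optimal allocation of indivisible items, but they do not produce it. Buyers are often indifferent between several bundles at such prices, and the market clears only if their choices fit together. Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{HMRRV} showed that uncoordinated choices can be far from optimal. The former proposed \emph{dynamic pricing} as a remedy. The seller knows the valuations and posts new prices before each arrival, without knowing who arrives next.

We consider a set $S$ of items, with $b(s)$ copies of item $s$, and buyers who want at most one copy of each item. The case $b\equiv 1$ is the usual combinatorial market. Let $\OPT(b)$ denote the maximum social welfare for the supply $b$. Gross substitutes valuations guarantee that Walrasian prices exist~\cite{KC,GS}, and the central question of the area is whether they also guarantee that prices can coordinate the buyers.

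\begin{conjecture}[Cohen-Addad et al.~\cite{CEFF}, see also~\cite{BEF}]\label{conj:main}
Every market with gross substitutes valuations has a dynamic pricing that achieves welfare $\OPT(b)$ for every arrival order and every tie-breaking.
\end{conjecture}

B\'erczi, Kakimura and Kobayashi~\cite{BKK} studied the case of two buyers with matroid rank valuations, which is a conjecture of D\"utting and V\'egh and is still open. They also showed that, for two buyers, only the demand sets at a Walrasian price vector matter. We start from this observation. Instead of restricting the valuations or the number of buyers, we ask how many units of error are needed to handle all gross substitutes markets.

\paragraph*{Previous work}

Conjecture~\ref{conj:main} holds for unit-demand buyers and for markets with a unique optimal allocation~\cite{CEFF}, and for identical items~\cite{EFRS}. For multi-demand valuations, it was proved for three buyers by Berger et al.~\cite{BEF}, for demands of at most two by B\'erczi et al.~\cite{BBS}, and for four buyers or demands of at most three by Pashkovich and Xie~\cite{PX}. For two buyers with matroid rank valuations, it holds if one matroid is a partition matroid or both are strongly base orderable~\cite{BKK}. The conjecture cannot be extended beyond gross substitutes~\cite{BEF}.

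The work closest to ours in its aim is that of Hsu et al.~\cite{HMRRV}. They proved that minimal Walrasian prices cause an over-demand of at most one unit per item for \emph{generic} matroid based valuations. They also showed that, without genericity, the over-demand can be linear in the number of buyers. Additive violations of the supply are a standard relaxation in market design~\cite{Budish,NPV}, but there the allocation is chosen centrally.

For general valuations in our class, static prices guarantee half of the optimum~\cite{FGL} and cannot guarantee more than $2/3$~\cite{CEFF}. Feldman et al.~\cite{FGL} asked how the guarantee of posted prices improves with the number $k$ of copies. In a Bayesian model, Chawla et al.~\cite{CDHW} obtained the ratio $1-O(\sqrt{\log k/k})$ by dynamic item pricing. Roth et al.~\cite{RSUW} used random prices to coordinate unit-demand buyers.

\paragraph*{Our results}

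A market has \emph{demand bound} $R$ if every bundle contains a sub-bundle of at most $R$ items that has the same value for the buyer in question. One can always take $R=|S|$. We write $\log^*$ for the iterated logarithm. Our main result says that dynamic prices can implement any plan supported by prices, up to an almost constant error on each item.

\begin{restatable}{theorem}{clearing}\label{thm:clear}
There is an integer $\Delta=\Delta(R)=O(1+\log^* R)$ with the following property. Consider a market with gross substitutes valuations and demand bound $R$. Let $p^*$ be a positive price vector, let $A_j$ be a bundle demanded by buyer $j$ at $p^*$, and put $z=\sum_j\chi_{A_j}$. If the supply is at least $z+\Delta\one$, then there is a dynamic pricing, with all prices arbitrarily close to $p^*$, such that for every arrival order and tie-breaking
\begin{enumerate}
\item every buyer buys a bundle that she demands at $p^*$, and
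\item the number of sold copies of each item $s$ differs from $z(s)$ by at most $\Delta$.
\end{enumerate}
\end{restatable}

The pricing is deterministic, and the arrival order may depend on the posted prices. Two welfare guarantees follow.

\begin{restatable}{theorem}{spare}\label{thm:spare}
In every market with gross substitutes valuations and demand bound $R$, a seller with supply $b+2\Delta(R)\one$ has a dynamic pricing that achieves welfare at least $\OPT(b)$.
\end{restatable}

\begin{restatable}{corollary}{ratio}\label{cor:ratio}
If every item has at least $k$ copies, then some dynamic pricing achieves welfare at least $(1-2\Delta(R)/k)\,\OPT(b)$ without spare copies.
\end{restatable}

Conjecture~\ref{conj:main} is the statement of Theorem~\ref{thm:spare} with $0$ in place of $2\Delta(R)$. We do not prove it, and our results give nothing new for two buyers. We also do not claim a polynomial-time algorithm, and the constant in $\Delta$ is large.

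The proof keeps the items in blocks of increasing price perturbation. In each block, the remaining buyers can fractionally achieve the same error on all items, and we call this error the level of the block. An arrival may force a block to split, which moves the levels of its parts by up to one. We show that an item has to pay such a constant only when its block shrinks from size $M$ to a size polylogarithmic in $M$. All other moves add up to $O(1)$. This takes two ideas.

First, a random order of the block is unlikely to move a large part by much. A union bound over the possible parts fails, because there are too many. Instead we reveal the random order through a Brownian motion and split at the moment a set becomes tight. Then every level is a martingale of small quadratic variation. Second, the adversary could push a large block in one direction by many tiny splits. The seller prevents this by making such splits in advance, in the opposite direction.

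Several tools are borrowed. Breaking ties at Walrasian prices by a small perturbation follows~\cite{BKK,BBS}. The partition in Lemma~\ref{lem:canon} is that of Fujishige's lexicographically optimal base~\cite{Fuj80}. Gaussian smoothing of a linear optimizer is standard, see~\cite{Berthet}. The continuous-time argument is inspired by stochastic localization~\cite{Eldan} and by the walk of Lovett and Meka~\cite{LM}, which also reacts to constraints as they become tight.

\paragraph*{Paper organization}

Section~\ref{sec:prelim} fixes the notation and introduces a game on base polytopes. Section~\ref{sec:safe} treats splits made in advance, and Section~\ref{sec:random} treats random orders. They are combined in Section~\ref{sec:game}. Section~\ref{sec:gs} derives the results on markets, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basic notation}

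For $x\in\bR^C$ and $Y\subseteq C$, let $x(Y)=\sum_{s\in Y}x(s)$. The characteristic vector of $Y$ is $\chi_Y$, and $\one$ is the all-one vector. A set $Y$ is a \emph{proper} subset of $C$ if $\emptyset\ne Y\subsetneq C$.

\paragraph*{Base polytopes}

For a submodular function $\rho\colon 2^C\to\bR$ with $\rho(\emptyset)=0$, the \emph{base polytope} is
\[
B(\rho)=\{x\in\bR^C\mid x(C)=\rho(C),\ x(Y)\le\rho(Y)\text{ for all }Y\subseteq C\}.
\]
It is \emph{integral} if $\rho$ is integer-valued. A set $Y$ is \emph{tight} at $x$ if $x(Y)=\rho(Y)$. We use the following standard facts~\cite{FujBook,Murota}.
\begin{enumerate}[(B1)]
\item For each linear order of $C$, there is a unique $x\in B(\rho)$ at which all initial segments are tight, called the \emph{greedy vector}. It is the unique maximizer of $w\cdot x$ whenever $w$ strictly decreases along the order. The vertices of $B(\rho)$ are the greedy vectors.
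\item We have $B(\rho)+B(\rho')=B(\rho+\rho')$, and $-B(\rho)$ is a base polytope.
\item The face on which $Y$ is tight is the product of the base polytopes of $X\mapsto\rho(X)$ on $Y$ and of $X\mapsto\rho(X\cup Y)-\rho(Y)$ on $C\setminus Y$.
\item If $Y$ is not tight at $x\in B(\rho)$, then $x+\varepsilon(\chi_s-\chi_r)\in B(\rho)$ for some $s\in Y$, $r\notin Y$ and $\varepsilon>0$. If $\rho$ and $x$ are integral, one can take $\varepsilon=1$.
\end{enumerate}

\paragraph*{Market model}

Each buyer $j$ in a finite set $J$ has a monotone valuation $v_j\colon 2^S\to\bR_+$ with $v_j(\emptyset)=0$. For prices $p\in\bR_+^S$, let $u_j(p)=\max_X(v_j(X)-p(X))$, and let $D_j(p)$ be the family of maximizers. Before each arrival, the seller posts nonnegative prices that may depend on the history. The adversary then picks a remaining buyer, and a bundle that maximizes her utility among the items in stock.

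We need two facts about gross substitutes valuations. They are M$^\natural$-concave~\cite{FY}, and therefore
\begin{enumerate}[(G1)]
\item the vectors $(\chi_X,-|X|)$ with $X\in D_j(p)$ are the integer points of an integral base polytope~\cite[Chapters 4 and 6]{Murota}, and
\item for every supply $b$ there are prices $p\ge0$ and bundles $A_j\in D_j(p)$ with $\sum_j\chi_{A_j}\le b$, where equality holds for each item of positive price~\cite{KC,GS}, \cite[Chapter 11]{Murota}.
\end{enumerate}
For every $p\ge0$, summing the utilities in an optimal allocation gives
\begin{equation}\label{eq:dual}
\OPT(b)\le\sum_{j\in J}u_j(p)+p\cdot b,
\end{equation}
and equality holds for the prices in (G2).

\paragraph*{The ordering game}

Fix an integer $R\ge1$. A \emph{system} consists of a nonempty finite set $C$, a vector $c\in\bR^C$, and an integral base polytope $P_j=B(\rho_j)\subseteq\bR^C$ for each buyer $j$ in a finite set, such that
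\begin{equation}\label{eq:width}
|x(Y)-x'(Y)|\le\min\{|Y|,R\}\qquad\text{for all }x,x'\in P_j\text{ and }Y\subseteq C.
\end{equation}
Its \emph{size} is $|C|$, and it is \emph{integral} if $c\in\bZ^C$. One should think of $c$ as the sales so far minus the target. Put $g(Y)=c(Y)+\sum_j\rho_j(Y)$. We define the \emph{excess polytope}, the \emph{level} and the \emph{slack} of the system by
\[
E=c+\sum_jP_j=B(g),\qquad \ell=\frac{g(C)}{|C|},\qquad f(Y)=g(Y)-\ell|Y|.
\]
The system is \emph{balanced} if $\ell\one\in E$, that is, if $f\ge0$.

In a \emph{round} of the game, the seller announces a linear order of $C$, and then the adversary picks a buyer $j$. The greedy vector $x_j$ of $P_j$ is added to $c$, and $j$ is removed. The level does not change, and $f(Y)$ decreases by $\rho_j(Y)-x_j(Y)$. The game ends when no buyer is left. If the system is balanced at that time, then $c=\ell\one$. The core of the paper is the following theorem.

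\begin{restatable}{theorem}{game}\label{thm:game}
In a balanced integral system of level $\ell$, the seller can ensure that $|c(s)-\ell|=O(1+\log^*R)$ holds for every $s\in C$ at the end of the game.
\end{restatable}

The seller may \emph{split} the system along an ordered partition $(C_1,\dots,C_h)$ of $C$, by promising to list the parts in this order from now on. By (B1) and (B3), the game then decomposes into games on the parts, all played with the same sequence of buyers. Each part is again a system, and we also call it a \emph{block}. The product of the excess polytopes of the parts is the face of $E$ on which all the sets $C_1\cup\dots\cup C_i$ are tight. If $C_i$ has level $\ell_i$, then $\delta_i=\ell_i-\ell$ is its \emph{shift}. Clearly
\begin{equation}\label{eq:conserve}
\sum_i|C_i|\delta_i=0.
\end{equation}
The partition is \emph{balanced} if all parts are balanced. In that case, the vector that equals $\ell_i$ on $C_i$ lies in $E$.

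Negating $c$ and all $P_j$, and reversing all orders and partitions, gives an equivalent game in which levels and shifts change sign. We call this \emph{mirroring}.

\begin{lemma}\label{lem:canon}
Every system has a balanced partition $(C_1,\dots,C_h)$, called \emph{canonical}, with the following properties for every $d\in E$.
\begin{enumerate}[(i)]
\item Every level $\ell_i$ lies between the smallest and the largest entry of $d$.
\item $\sum_i|C_i|\,|\ell_i-\lambda|\le\|d-\lambda\one\|_1$ for every $\lambda\in\bR$.
\item The largest shift is $\delta_h=-f(C\setminus C_h)/|C_h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d^*$ be the point of $E$ of minimum Euclidean norm, and let $C_1,\dots,C_h$ be its level sets in increasing order of value. Each set $Y=C_1\cup\dots\cup C_i$ is tight at $d^*$, since otherwise (B4) gives a point of smaller norm. Hence the partition is balanced, and $d^*$ equals $\ell_i$ on $C_i$. Tightness gives $d(Y)\le d^*(Y)$ and $d(C\setminus Y)\ge d^*(C\setminus Y)$. Taking $Y=C_1$ and $Y=C\setminus C_h$ proves (i), and taking $Y=\{s\mid d^*(s)\le\lambda\}$ proves (ii). Finally, $\ell_h|C_h|=g(C)-g(C\setminus C_h)=\ell|C_h|-f(C\setminus C_h)$.
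\end{proof}

\begin{lemma}\label{lem:one}
After a round in a balanced system, all shifts of the canonical partition lie in $[-1,1]$. Consequently, in a balanced system of size $M$ and level $\ell$, the seller can ensure $\|c-\ell\one\|_\infty\le M-1$ at the end of the game.
\end{lemma}

\begin{proof}
Write $\ell\one=c+\sum_ky_k$ with $y_k\in P_k$. If buyer $j$ takes $x_j$, then the new excess polytope contains $\ell\one+x_j-y_j$. By \eqref{eq:width} and Lemma~\ref{lem:canon}(i), the shifts lie in $[-1,1]$. Now let the seller use arbitrary orders and split every block canonically after every round. The level of the block containing an item changes only when this block shrinks, which happens at most $M-1$ times.
\end{proof}

\section{Safe systems}\label{sec:safe}

In this section, we show how the seller can control the direction in which small parts move. For $q>0$, a balanced system of size $M$ is \emph{$q$-safe} if
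\[
f(C\setminus U)\ge\min\{|U|,q\}\Big(1-\frac{|U|}{M}\Big)\qquad\text{for every }U\subseteq C.
\]
The next two lemmas say that an unsafe system can be split so that no level rises much, and that in a safe system no round can make a small part rise much.

\begin{lemma}\label{lem:unsafe}
A balanced system of size $M$ that is not $q$-safe has a balanced partition with at least two parts such that $-1\le\delta_i\le q/M$ for all $i$, and $\sum_i|C_i||\delta_i|\le2q$.
\end{lemma}

\begin{proof}
Let $U$ violate the condition. Put $u=\min\{1,q/|U|\}\chi_U$ and $y=(u(C)/M)\one-u$. Then $y(C)=0$, the entries of $y$ lie in $[-1,q/M]$, and $\|y\|_1\le2q$. Moreover, $y(C\setminus U)=\min\{|U|,q\}(1-|U|/M)>f(C\setminus U)$, so $\ell\one+y\notin E$.

Let $\theta\in[0,1)$ be the largest number with $d:=\ell\one+\theta y\in E$. By maximality, some set $Y$ with $y(Y)>0$ is tight at $d$, and $Y$ is a proper subset of $C$. Split along $(Y,C\setminus Y)$. The restrictions of $d$ lie in the excess polytopes of the two parts. Split both parts canonically, and apply Lemma~\ref{lem:canon}(i) and (ii) with $\lambda=\ell$.
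\end{proof}

\begin{lemma}\label{lem:safe}
Let $f'$ be the slack after any round in a $q$-safe system of size $M$. Then $f'(C\setminus U)\ge-q|U|/M$ for every $U\subseteq C$ with $\min\{|U|,R\}\le q$.
\end{lemma}

\begin{proof}
All points of $P_j$ have the same coordinate sum. Hence, by \eqref{eq:width}, the round decreases $f(C\setminus U)$ by at most $\min\{|U|,R\}\le\min\{|U|,q\}$. Thus $f'(C\setminus U)\ge-\min\{|U|,q\}\,|U|/M$.
\end{proof}

As a first application, we remove the dependence on the number of items.

\begin{lemma}\label{lem:large}
In a balanced system of level $\ell$, the seller can keep the blocks balanced and ensure the following. Every block of size more than $R$ has level within $1$ of $\ell$, and every block of size at most $R$ that is split off from such a block has level within $2$ of $\ell$.
\end{lemma}

\begin{proof}
We maintain that a block of size $M>R$ has level $\ell+e$ with $|e|\le R/M$. By mirroring, assume $e\le0$. If the block is not $R$-safe, split it by Lemma~\ref{lem:unsafe}. This happens only finitely often between two rounds. If it is $R$-safe, use any order and split canonically after the round. In both cases all shifts lie in $[-1,R/M]$; in the second case this follows from Lemmas~\ref{lem:one}, \ref{lem:safe} and \ref{lem:canon}(iii).

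Consider a part of size $M'$ with shift $\delta$. By \eqref{eq:conserve}, we have $M'\delta\ge-(M-M')R/M$, that is, $\delta\ge R/M-R/M'$. Hence $-R/M'\le e+\delta\le R/M$, and the invariant is preserved. Also $|e+\delta|\le R/M+1\le2$.
\end{proof}

\section{Random orders}\label{sec:random}

So far the order inside a block was arbitrary. The following example shows that it has to be chosen with care.

\begin{remark}
Let $C=\{0,1\}^t$ and $c=0$, and let buyer $i\in\{1,\dots,t\}$ take one endpoint of each edge of the cube in direction $i$. This system is balanced with level $t/2$. If the seller always lists the items by increasing number of ones, then every buyer takes the all-zero item, and its error is $t/2$. The order must instead interleave the two sides of all $t$ coordinate cuts at the same time.
\end{remark}

For a real number $M\ge3$, define
\[
\eta=\frac1{\ln^2M},\qquad K=\lceil3000\ln^6M\rceil,\qquad q=\frac{3K}{\eta},\qquad L=\frac{2q}{\eta}.
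\]
We write $\eta(M)$ and $L(M)$ when $M$ varies. The function $\eta$ is decreasing, while $L$ is increasing and $L(M)=O(\ln^{10}M)$. Fix a constant $M_0\ge8$ such that $L(M)\le M/2$ for all $M\ge M_0$. For such $M$, we have $\eta\le1/4$, $K\le M/12$ and $q/M\le\eta$.

Let $\gr_j(w)$ be the greedy vector of $P_j$ for the order of decreasing $w\in\bR^C$, with ties broken in a fixed way. For a standard Gaussian vector $Z\in\bR^C$ and $\nu>0$, put
\[
G_j(w,\nu)=\bE\big[\gr_j(w+\sqrt\nu Z)\big]\in P_j.
\]
This is a smooth function of $w$, namely the gradient of $w\mapsto\bE\max_{x\in P_j}(w+\sqrt\nu Z)\cdot x$.

\begin{lemma}\label{lem:jacobian}
The Jacobian $\Gamma$ of $w\mapsto G_j(w,\nu)$ is symmetric and has operator norm at most $1/\sqrt\nu$.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ is a Hessian, so it is symmetric. Its rows sum to zero, since $\gr_j(w)(C)$ is constant. We have $\gr_j(w)(s)=\rho_j(X+s)-\rho_j(X)$, where $X$ is the set of elements before $s$. By submodularity, this is nonincreasing in $w(r)$ for $r\ne s$, so the off-diagonal entries are nonpositive.

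As a function of $w(s)$, the same quantity is nondecreasing and integer-valued, and it varies by at most one by \eqref{eq:width}. So it is either constant or has a single unit jump. Hence $\Gamma_{ss}$ is at most the maximum $1/\sqrt{2\pi\nu}$ of the Gaussian density. By Gershgorin's theorem, the eigenvalues of $\Gamma$ lie in $[0,2/\sqrt{2\pi\nu}]$.
\end{proof}

The next lemma is the main step of the proof. Note that its bounds do not involve the number of buyers.

\begin{lemma}\label{lem:random}
Consider an integral system of size $M\ge M_0$ in which $f(Y)>0$ for every proper subset $Y$. There is an order of $C$ such that, whichever buyer arrives, the system after the round has a balanced partition in which every part $C'$ with shift $\delta$ satisfies
\begin{enumerate}[(a)]
\item $|\delta|\le2$,
\item $|\delta|\le\eta$ if $|C'|>K$, and
\item $|\delta|\le\eta\max\{M-|C'|,K\}/M$ if $|C'|>M/2$.
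\end{enumerate}
\end{lemma}

\begin{proof}
Since the system is integral, $f$ takes values in $\frac1M\bZ$. Thus $f(Y)\ge1/M$ for every proper subset $Y$. We first center the random order.

\begin{claim}\label{clm:center}
There is $w_0\in\bR^C$ with $c+\sum_jG_j(w_0,1)=\ell\one$.
\end{claim}

\begin{proof}
The convex function $\Phi(w)=(c-\ell\one)\cdot w+\sum_j\bE\max_{x\in P_j}(w+Z)\cdot x$ has gradient $c-\ell\one+\sum_jG_j(w,1)$, and it does not change when a multiple of $\one$ is added to $w$. If $w(s_1)\ge\dots\ge w(s_M)$, then Jensen's inequality and (B1) give
\[
\Phi(w)\ge\max_{d\in E}w\cdot(d-\ell\one)=\sum_{i<M}\big(w(s_i)-w(s_{i+1})\big)f(\{s_1,\dots,s_i\})\ge\frac{w(s_1)-w(s_M)}M.
\]
So $\Phi$ attains its minimum, and any minimizer can serve as $w_0$.
\end{proof}

Let $W(t)$ be a standard Brownian motion in $\bR^C$, and put $T=1-M^{-10}$. The seller will use the order of decreasing $w_0+W(T)$ for a suitable sample path. For each buyer $j$ and $t\in[0,T]$, define
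\[
x_j(t)=G_j(w_0+W(t),1-t).
\]
This is the conditional expectation of $\gr_j(w_0+W(1))$ given the path up to time $t$, so it is a continuous martingale in $P_j$. By It\^o's formula and Lemma~\ref{lem:jacobian}, we have $dx_j=\Gamma(t)\,dW$ with $\|\Gamma(t)\|^2\le1/(1-t)$. Therefore, if $\theta(t)$ is a predictable process with $\|\theta(t)\|_2^2\le\beta$, then the martingale $\int\theta\cdot dx_j$ has quadratic variation at most
\begin{equation}\label{eq:qv}
\beta\int_0^T\frac{dt}{1-t}=10\beta\ln M.
\end{equation}

Fix a buyer $j$. The \emph{system at time $t$} consists of the vector $c+x_j(t)$ and the polytopes of the other buyers. It is balanced at time $0$ by Claim~\ref{clm:center}. We maintain an ordered partition of this system, starting from $(C)$. A part is \emph{active} if it has more than $K$ elements, and \emph{frozen} otherwise. Whenever a proper subset $Y$ of an active part $A$ has slack zero in $A$, we split $A$ along $(Y,A\setminus Y)$, choosing $Y$ by a fixed rule. We repeat this at the same instant as long as possible. Frozen parts are not touched again.

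At the moment of a split, both new parts are balanced and have the level of $A$. Slacks are continuous in $t$, and there are fewer than $M$ splits. Hence active parts are balanced at all times, and a frozen part is balanced at the time of its creation. Let $\tau_j$ be the time of the first split, with $\tau_j=\infty$ if there is none.

\begin{claim}\label{clm:few}
$\sum_j\Pr[\tau_j\le T]\le M^5$.
\end{claim}

\begin{proof}
Call a set $Y$ \emph{thin} if $f(Y)\le M$. For each ordered pair $(r,s)$ such that some thin set contains $s$ but not $r$, fix one such set $Y_{rs}$. Define an affine function, nonnegative on $P_j$, by
\[
\varphi_j(x)=\sum_{(r,s)}\big(\rho_j(Y_{rs})-x(Y_{rs})\big).
\]
We show that $\rho_j(Y)-x(Y)\le M\varphi_j(x)$ for every thin $Y$ and every $x\in P_j$. It suffices to consider a vertex $x$ at which $Y$ is not tight. By (B4), $x+\chi_s-\chi_r\in P_j$ for some $s\in Y$ and $r\notin Y$. Then $Y_{rs}$ is defined, and $\rho_j(Y_{rs})-x(Y_{rs})\ge1$. So $\varphi_j(x)\ge1$, while $\rho_j(Y)-x(Y)\le M$ by \eqref{eq:width}.

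Before the first split, the slack of $Y$ at time $t$ is $f(Y)-(\rho_j(Y)-x_j(t)(Y))$. If it vanishes for a proper subset $Y$, then $Y$ is thin by \eqref{eq:width}, and $\varphi_j(x_j(t))\ge f(Y)/M\ge M^{-2}$. Since $\varphi_j(x_j(t))$ is a nonnegative martingale, Doob's inequality gives $\Pr[\tau_j\le T]\le M^2\varphi_j(x_j(0))$. Finally, Claim~\ref{clm:center} gives $\sum_j\varphi_j(x_j(0))=\sum_{(r,s)}f(Y_{rs})\le M^3$.
\end{proof}

We continue with a fixed buyer $j$. Let $A_s(t)$ be the part containing $s$ at time $t$. Let $\ell_s(t)$ be its level while it is active, and keep $\ell_s$ constant from the moment it is frozen. Call $j$ \emph{bad} if, for some $s\in C$,
\begin{itemize}
\item $|\ell_s(T)-\ell|>\eta/2$, or
\item there is an integer $a\in[K,M/2]$ with $|C\setminus A_s(T)|\le a$ and $|\ell_s(T)-\ell|>\eta a/(2M)$.
\end{itemize}

\begin{claim}\label{clm:bad}
$\Pr[j\text{ is bad}]\le2M^{-7}\Pr[\tau_j\le T]$.
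\end{claim}

\begin{proof}
Splits do not change levels, so $\ell_s(t)-\ell=\int_0^t\theta\cdot dx_j$, where $\theta=\chi_A/|A|$ while $A=A_s$ is active and $\theta=0$ afterwards. As $\one\cdot dx_j=0$, this martingale vanishes up to time $\tau_j$. We condition on the path up to $\tau_j\le T$. A continuous martingale that starts at $0$ and has quadratic variation at most $V$ exceeds $\lambda$ in absolute value with probability at most $2\exp(-\lambda^2/(2V))$, see~\cite[Chapter IV]{RY}.

For the first event, we have $\|\theta\|_2^2\le1/K$. By \eqref{eq:qv}, its conditional probability is at most $2\exp(-\eta^2K/(80\ln M))\le2M^{-9}$.

For the second event, fix $a$ and stop the martingale when $|C\setminus A_s|$ exceeds $a$. Until then, $A=A_s$ is active. Using $\one\cdot dx_j=0$ again, we may replace $\theta$ by $-\chi_{C\setminus A}/|A|$, whose squared norm is at most $4a/M^2$. So the conditional probability is at most
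\[
2\exp\Big(-\frac{\eta^2a^2/(4M^2)}{80a\ln M/M^2}\Big)=2\exp\Big(-\frac{\eta^2a}{320\ln M}\Big)\le2M^{-9},
\]
because $\eta^2a\ge\eta^2K\ge3000\ln^2M$. There are at most $M^2$ events in total.
\end{proof}

By Claims~\ref{clm:few} and~\ref{clm:bad}, the probability that some buyer is bad is at most $2M^{-2}$. The difference of two coordinates of $w:=w_0+W(T)$ is Gaussian with variance $2T\ge1$. Hence the probability that some two coordinates are closer than $M^{-3}$ is at most $1/(2M)$. Fix a sample path for which neither event occurs, and order $C$ by decreasing $w$.

Suppose that buyer $j$ arrives and takes $x=\gr_j(w)$. The vectors $w$ and $w+M^{-5}Z$ induce the same order unless $|Z(s)|\ge M^2/2$ for some $s$. By Chebyshev's inequality, this has probability at most $4M^{-3}$. As $x_j(T)=\bE[\gr_j(w+M^{-5}Z)]$, we get $\|x-x_j(T)\|_\infty\le4M^{-3}$.

Split the system after the round along the partition that was constructed for $j$ up to time $T$, and then split each part $A$ canonically. The result is a balanced partition. Let $s\in A$. If $A$ was frozen at time $t$, then its excess polytope contains the restriction of $\ell_s(T)\one+x-x_j(t)$ to $A$. If $A$ is active, then the same holds with $t=T$. By Lemma~\ref{lem:canon}(i), every final part $C'\subseteq A$ has level within $1$ of $\ell_s(T)$, and within $4M^{-3}$ of $\ell_s(T)$ if $A$ is active.

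Since $j$ is not bad, (a) follows. If $|C'|>K$, then $A$ is active and $|\delta|\le\eta/2+4M^{-3}\le\eta$, which is (b). If $|C'|>M/2$, put $a=\max\{M-|C'|,K\}$. Then $|C\setminus A|\le a\le M/2$, so $|\delta|\le\eta a/(2M)+4M^{-3}\le\eta a/M$, which is (c).
\end{proof}

\section{A strategy for the ordering game}\label{sec:game}

Lemma~\ref{lem:random}(c) is too weak when very few elements are split off, as this can happen many times in a row. We repair it with the results of Section~\ref{sec:safe}, at the price of a one-sided bound.

\begin{lemma}\label{lem:move}
Consider a balanced integral system of size $M\ge M_0$, and let $\sigma\in\{-1,+1\}$. The seller can either split it at once along a balanced partition with at least two parts, or announce an order and, whichever buyer arrives, split it after the round along a balanced partition. In both cases, every part $C'$ with shift $\delta$ satisfies
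\begin{enumerate}[(a)]
\item $|\delta|\le2$,
\item $|\delta|\le\eta$ if $|C'|>L$, and
\item $\sigma\delta\le2\eta(M-|C'|)/M$ if $|C'|>M/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By mirroring, assume $\sigma=-1$. If all shifts of a partition are at most $\eta$, then \eqref{eq:conserve} gives $|C'|\delta\ge-\eta(M-|C'|)$, and (c) holds.

Suppose first that the system is not $q$-safe, and use Lemma~\ref{lem:unsafe}. The shifts lie in $[-1,q/M]\subseteq[-1,\eta]$, which gives (a) and (c). Also $|\delta|\le2q/|C'|$, which gives (b).

Suppose next that the system is $q$-safe. Then $f$ is positive on all proper subsets. Announce the order of Lemma~\ref{lem:random}, and consider the partition that this lemma provides after the round. If all its parts have fewer than $M-K$ elements, then it satisfies (a)--(c), since $L\ge K$.

Otherwise, one part has at least $M-K$ elements. Its shift is at most $\eta K/M$ in absolute value, and the other parts have at most $K$ elements in total. Hence the vector $d$ of levels, which lies in the new excess polytope, satisfies $\|d-\ell\one\|_1\le\eta K+2K\le3K$. In this case we use the canonical partition instead. Lemma~\ref{lem:one} gives (a). Lemma~\ref{lem:canon}(ii) gives $|\delta|\le3K/|C'|$, and thus (b). Let $U$ be the last part, which has the largest shift. If $|U|>q$, then this shift is at most $3K/q=\eta$. If $|U|\le q$, then it is at most $q/M\le\eta$ by Lemmas~\ref{lem:safe} and~\ref{lem:canon}(iii). So (c) holds as well.
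\end{proof}

\game*

\begin{proof}
All blocks stay balanced, so at the end $c(s)$ is the level of the block containing $s$. In blocks of size more than $R$, the seller plays as in Lemma~\ref{lem:large}. This changes the level of any item by at most $2$ in total. In blocks of size at most $R$ and less than $2M_0$, she plays as in Lemma~\ref{lem:one}, which changes it by less than $2M_0$. The remaining blocks are handled in epochs.

An \emph{epoch} starts with a block of size $M_1\ge2M_0$ and level $\ell_1$. Put $\eta_1=\eta(M_1/2)$. As long as a block of size more than $M_1/2$ exists inside it, we call this block the \emph{main block}, and denote its size by $M$ and its level by $\ell_1+e$. The seller applies Lemma~\ref{lem:move} to the main block, with $\sigma=+1$ if $e\ge0$ and $\sigma=-1$ otherwise. Only finitely many splits occur between two rounds. Parts of size at most $M_1/2$ leave the epoch. Each of them starts its own epoch or, if it has size less than $2M_0$, is handled by Lemma~\ref{lem:one}.

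\begin{claim}\label{clm:epoch}
The main block always satisfies $|e|\le\eta_1+4\eta_1(M_1-M)/M_1\le3\eta_1$.
\end{claim}

\begin{proof}
Initially $e=0$. Suppose that the main block is replaced by a main block of size $M'$ with shift $\delta$, and assume by symmetry that $e\ge0$. We have $M'>M_1/2\ge M/2\ge L(M)$ and $\eta(M)\le\eta_1$. By Lemma~\ref{lem:move}(b), $e+\delta\ge-\eta_1$. By Lemma~\ref{lem:move}(c) and $M>M_1/2$, we have $\delta\le4\eta_1(M-M')/M_1$. The claim follows by induction.
\end{proof}

By Claim~\ref{clm:epoch} and Lemma~\ref{lem:move}, a part that leaves the epoch has level within $4\eta_1$ of $\ell_1$ if its size exceeds $L(M_1)$, and within $3\eta_1+2$ of $\ell_1$ otherwise. In the second case we say that the part \emph{falls}.

Now follow one item through its epochs, and let $R\ge M_1>M_2>\dots>M_h\ge2M_0$ be their initial sizes. Since $M_{i+1}\le M_i/2$, we have $M_{h+1-i}/2\ge2^i$. Hence
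\[
\sum_{i=1}^h4\eta(M_i/2)\le\sum_{i\ge1}\frac4{(i\ln2)^2}=O(1).
\]
Each fall adds at most $2$ to the change of level, and it reduces the size from $M_i$ to at most $L(M_i)$. The function $L$ is increasing, is at most $M/2$ for $M\ge M_0$, and satisfies $L(L(M))\le\ln M$ for large $M$. So the item falls $O(1+\log^*R)$ times.
\end{proof}

\section{Gross substitutes valuations}\label{sec:gs}

We now return to markets. The bundles that a buyer demands may have different sizes, so we add an element $\bot$ that stands for buying nothing. This element violates \eqref{eq:width}, but its error is irrelevant.

\clearing*

\begin{proof}
Let $V=S\cup\{\bot\}$, and write $\hat X=(\chi_X,-|X|)\in\bZ^V$ for $X\subseteq S$. By (G1), the vectors $\hat X$ with $X\in D_j(p^*)$ are the integer points of an integral base polytope $P_j$. Since $p^*$ is positive, these bundles have at most $R$ items. Thus \eqref{eq:width} holds for all $Y\subseteq S$.

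We first show that prices can implement any order of $V$. Let $\rk(s)$ be the position of $s$ in the order, and post the prices
\[
p(s)=p^*(s)+\varepsilon\big(\rk(s)-\rk(\bot)\big)\qquad(s\in S).
\]
If $\varepsilon>0$ is small enough, then for all orders and all buyers these prices are positive and $D_j(p)\subseteq D_j(p^*)$. The utility of $X\in D_j(p^*)$ is $u_j(p^*)-\varepsilon\,\rk\cdot\hat X$. By (B1), buyer $j$ demands a single bundle at $p$, and it corresponds to the greedy vector of $P_j$.

Next we play the ordering game on $V$, starting from $c=-\sum_j\hat A_j$. Excess polytopes and splits are defined as before, and every block that does not contain $\bot$ is an integral system. We call the block $C$ containing $\bot$ the \emph{root}, and maintain that its excess polytope contains a vector that vanishes on $C\setminus\{\bot\}$. Initially the zero vector does so.

The seller orders the root arbitrarily. After the round, as in Lemma~\ref{lem:one}, its excess polytope contains a vector $d$ with $|d(s)|\le1$ for all $s\ne\bot$. Let $d^*$ minimize $\sum_{s\ne\bot}d^*(s)^2$ over this polytope. Define $\pi(s)=d^*(s)$ for $s\ne\bot$, and $\pi(\bot)=0$. Split the root along the level sets of $\pi$ in increasing order of value. By (B4), every union of initial parts is tight at $d^*$. Hence the part with $\pi=0$ is a root that satisfies the invariant, and every other part is a balanced system whose level is its $\pi$-value.

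If the last part $U$ has a positive $\pi$-value, then $\bot\notin U$ and $d^*(U)\le d(U)\le|U|$. A symmetric bound holds for the first part if its $\pi$-value is negative. So all the new systems have levels in $[-1,1]$, and the seller plays in each of them as in Theorem~\ref{thm:game}. At the end of the game, $c(s)=0$ for the items of the root, and $|c(s)|\le\Delta$ for all other items, where $\Delta$ is an integer of order $O(1+\log^*R)$.

The final value of $c(s)$ is the number of copies of $s$ taken in the game, minus $z(s)$. So at most $z(s)+\Delta$ copies are taken in any play. By induction on the rounds, the unique bundle that the arriving buyer demands is in stock, and she buys it. Thus the market follows the game.
\end{proof}

\spare*

\begin{proof}
Write $\Delta=\Delta(R)$. The welfare takes only finitely many values. Choose $\gamma>0$ such that every value that is at least $\OPT(b)-\gamma\,b(S)$ is at least $\OPT(b)$.

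Add more than $\max_sb(s)+\Delta$ fictitious buyers with the valuation $X\mapsto\gamma|X|$, and apply (G2) to the supply $b+\Delta\one$. Let $p^*$ be the prices, let $A_j$ be the bundles of the real buyers, and put $z=\sum_{j\in J}\chi_{A_j}\le b+\Delta\one$. For each item, some fictitious buyer does not receive it, so its price is at least $\gamma$. In particular, all copies are allocated. If $z(s)<b(s)+\Delta$, then some fictitious buyer receives $s$, and so $p^*(s)=\gamma$.

Apply Theorem~\ref{thm:clear} to the real buyers, with the supply $b+2\Delta\one\ge z+\Delta\one$. Let $y$ be the vector of sold copies. For each item $s$, either $y(s)\ge z(s)-\Delta=b(s)$ or $p^*(s)=\gamma$. Every buyer buys a bundle in $D_j(p^*)$, so by \eqref{eq:dual} the welfare is
\[
\sum_{j\in J}u_j(p^*)+p^*\cdot y\ \ge\ \sum_{j\in J}u_j(p^*)+p^*\cdot b-\gamma\,b(S)\ \ge\ \OPT(b)-\gamma\,b(S).
\]
By the choice of $\gamma$, it is at least $\OPT(b)$.
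\end{proof}

\ratio*

\begin{proof}
We may assume $k>2\Delta$. Put $b'=b-2\Delta\one$ and $\alpha=1-2\Delta/k$, so that $b'\ge\alpha b$. By Theorem~\ref{thm:spare}, the seller can achieve $\OPT(b')$. Let $p$ be the prices given by (G2) for the supply $b'$. Since utilities are nonnegative, \eqref{eq:dual} gives
\[
\OPT(b')=\sum_{j}u_j(p)+p\cdot b'\ge\alpha\Big(\sum_ju_j(p)+p\cdot b\Big)\ge\alpha\,\OPT(b).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

We showed that anonymous dynamic prices coordinate every gross substitutes market up to $O(\log^*R)$ copies of each item, with arbitrarily small changes to a single price vector. Three questions remain.

The first is whether a constant number of spare copies suffices. Our analysis loses a constant each time an item falls into a block of polylogarithmic size, and this comes from the union bound in Lemma~\ref{lem:random}. A local version of that lemma would remove the iterated logarithm. The second is whether the prices can be computed in polynomial time from value queries. The third is Conjecture~\ref{conj:main} itself, including the case of two matroids posed by D\"utting and V\'egh. Our strategy deliberately accepts small errors when it splits a block, so an exact result seems to need another idea.

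\end{document}
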